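# A square-root law for the geometric phase of the critical circle map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric phase of the rotated sine circle map can diverge as the number $N$ of steps in the adiabatic cycle grows. We determine how fast it can do so at critical coupling. The phase is $O(\sqrt N)$, uniformly in the frequency and the initial condition. This order is attained at the edge of a tongue, with a coefficient that depends on the shape of the cycle. The bound follows from our main theorem: the critical devil's staircase is Hölder continuous with the optimal exponent $1/2$. Previously it was known only that some positive exponent exists.

Highlights:

- The devil's staircase of the critical sine circle map has Hölder exponent exactly $1/2$.
- The largest possible growth of the geometric phase is of order $\sqrt N$.
- The coefficient of the divergence depends on how the cycle is traversed.

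## 1. Introduction

A system taken slowly round a loop in its parameters may return with a shift that records the loop, as in Berry's phase [1] and Hannay's angle [2]. Cartwright, Piro, Piro and Tuval [3] defined such a phase for maps. For the rotated sine circle map they expressed it as a difference quotient of the rotation number, which becomes the derivative when two limits commute. At critical coupling they observed that it diverges outside the Arnold tongues. They gave no bound on this divergence, and left its dependence on the shape of the cycle open.

The rate of divergence is governed by the modulus of continuity of the rotation number. For families of diffeomorphisms, Graczyk [4] proved Hölder continuity with exponent $1/2$, and Lang [5] recently showed that this is generically optimal. In critical families the tongues have full measure [6] and the nonlinearity persists on all scales. Here Graczyk and Świątek [7] proved Hölder continuity with an unspecified exponent, which to our knowledge remains the best result. The square-root edges of the tongues show that the exponent cannot exceed $1/2$, and this is the smallest scaling index in the numerical multifractal picture of Halsey et al. [8]. The difficulty is to show that no sequence of nested resonances produces a steeper singularity.

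We prove this for the sine family. We first obtain explicit bounds, the same in every tongue, on the multipliers and on the position of the superstable parameter. These use cross-ratio estimates of the kind brought to circle maps in [6]. We then pass to Arnold's complex rotation number, whose boundary values Buff and Goncharuk [9] bounded in terms of multipliers. A potential-theoretic argument turns our bounds into a lower bound on the distance between tongues. The harmonic scaling law of [7] is used once, at the end.

## 2. The rotated circle map

We work with the lift
$$f_\Omega(x)=x+\Omega-\frac1{2\pi}\sin2\pi x .$$
Its rotation number $\rho(\Omega)$ is continuous and nondecreasing, and satisfies
$$|f_\Omega^N(x)-x-N\rho(\Omega)|<1. \tag{1}$$
The tongue of a reduced fraction $p/q$ is the interval $\rho^{-1}(p/q)$. Two fractions are Farey neighbours if $|pq'-p'q|=1$. Unless otherwise defined, $c$ and $C$ denote positive absolute constants.

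**Theorem 1.**

(i) If $|\Omega-\Omega'|\le1$, then $|\rho(\Omega)-\rho(\Omega')|\le C|\Omega-\Omega'|^{1/2}$.

(ii) The tongues of Farey neighbours $p/q$ and $p'/q'$ are at distance at least $c\max(q,q')^{-4}$.

A cycle is a function $X:[0,1]\to\mathbb R$ with $X(0)=0$, $X(1)=1$ and Lipschitz constant $v$. Following [3], we run it in both directions from the same $\theta_0$,
$$\theta^\pm_{n+1}=\theta^\pm_n+\Omega-\frac1{2\pi}\sin2\pi\big(\theta^\pm_n\pm X(n/N)\big),$$
and define the geometric phase at finite $N$ by $\phi_N=(\theta_N^+-\theta_N^-)/2$.

**Theorem 2.** For all $\Omega$, all $\theta_0$ and $N\ge2v$,
$$|\phi_N|\le C\sqrt{vN}.$$
If $\Omega=1/2\pi$ and $X$ is $C^1$, then
$$\lim_{N\to\infty}\frac{\phi_N}{\sqrt N}=\frac1{2\sqrt\pi}\int_0^1\operatorname{sgn}X'(s)\,|X'(s)|^{1/2}\,ds. \tag{2}$$
In particular, the exponents in Theorems 1(i) and 2 are optimal.

*Proof, given Theorem 1.* The variable $\theta_n^\pm\pm X(n/N)$ evolves by $f_{\Omega\pm\Delta_n}$, where $\Delta_n=X((n+1)/N)-X(n/N)$. By monotonicity, both final values lie between $f^N_{\Omega-v/N}(\theta_0)$ and $f^N_{\Omega+v/N}(\theta_0)$. Hence (1) gives
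$$|\phi_N|\le\tfrac N2\big[\rho(\Omega+v/N)-\rho(\Omega-v/N)\big]+2,$$
and the bound follows.

For small $t\le0$ we have $\rho(1/2\pi+t)=0$. For $t>0$ the displacement is $d(x)=t+(1-\sin2\pi x)/2\pi$, and $\int_0^1dx/d=(t^2+t/\pi)^{-1/2}$. Within distance $\epsilon$ of $x=1/4$, each step contributes $1+O(\epsilon)$ to this integral. Elsewhere, the integral and the number of steps per turn stay bounded as $t\to0$. Thus $\rho(1/2\pi+t)\sim\sqrt{t/\pi}$.

Cut the cycle into $M$ blocks. On each block, compare with the largest and smallest parameter that occurs; by (1) the error is at most one per block. Letting $N\to\infty$ and then $M\to\infty$ gives
$$\theta_N^\pm/\sqrt N\to\int_0^1\sqrt{\max(\pm X',0)/\pi}\,ds,$$
which proves (2). ∎

The rest of the paper proves Theorem 1.

## 3. Inside a tongue

A map with nonpositive Schwarzian derivative expands cross-ratios [10, Ch. II.6 and IV.1]. We use three limiting forms of this fact. Let $\varphi$ be smooth on $[x,y]$, with $\varphi'>0$ and $S\varphi\le0$ in the interior. Let $x<z<y$, and denote images by tildes. Then
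$$\varphi'(x)\varphi'(y)\le\Big(\frac{\tilde y-\tilde x}{y-x}\Big)^2, \tag{3a}$$
$$\varphi'(z)\Big(\frac1{\tilde z-\tilde x}+\frac1{\tilde y-\tilde z}\Big)\ge\frac1{z-x}+\frac1{y-z}, \tag{3b}$$
$$\frac{(\tilde z-\tilde x)(\tilde y-\tilde x)}{\tilde y-\tilde z}\ge\varphi'(x)\frac{(z-x)(y-x)}{y-z}. \tag{3c}$$

Write $f_\Omega=\Omega+\xi^3$ on $[-1,1]$. The function $\xi$ is odd and analytic, with $\xi'>0$ on $(-1,1)$ and $\xi'(0)^3=2\pi^2/3$. With $y=\pi x\in(0,\pi)$ and $s=\sin y$,
$$Sf_\Omega=-\frac{2\pi^2(2-s^2)}{s^2}<0,\qquad S\xi=Sf_\Omega+\frac{16\pi^2s^4}{9(y-\sin y\cos y)^2}.$$

We also have $S\xi\le0$. This amounts to $y-\sin y\cos y\ge\frac23s^3(1-s^2/2)^{-1/2}$, and it suffices to treat $y\le\pi/2$. Both sides vanish at $0$, and comparing their derivatives in $s$ reduces the claim to
$$(1-s^2/2)^3-(1-s^2)(1-s^2/3)^2=s^2/6-s^4/36-s^6/72\ge0 .$$

Fix $p/q$, with tongue $J=[\Omega_-,\Omega_+]$. Its centre $\Omega_c$ is the unique parameter with $f_{\Omega_c}^q(0)=p$. The centre is interior to $J$, because a superstable cycle persists. Put $\delta_\pm=|\Omega_\pm-\Omega_c|$. At $\Omega_\pm$ the function $f^q-\mathrm{id}-p$ does not change sign, so all cycles there have multiplier one.

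**Lemma 1.** In the interior of $J$ there are exactly two cycles. Their multipliers satisfy
$$0\le\lambda_a<1<\lambda_r\le3,\qquad\lambda_a\lambda_r\le1 .$$

*Proof.* Here $f^q-\mathrm{id}-p$ takes both signs, so some cycle attracts from both sides. By Singer's theorem [10], every nonrepelling cycle attracts the critical point. All other cycles are therefore hyperbolic and repelling. Repelling points cannot be adjacent, so there is exactly one such cycle.

If $\lambda_a>0$, the intervals between periodic points form two cycles, one of which avoids $0$. Multiplying (3a) along that one gives $\lambda_a\lambda_r\le1$.

Next take the $q$ intervals between consecutive repelling points. Inequality (3a) holds on all but the one containing $0$. On that one it holds with an extra factor $9$, because $S\xi\le0$ and $9a^2b^2\le9(a^2+ab+b^2)^2$ for real $a,b$. Multiplying along the cycle gives $\lambda_r^2\le9$. ∎

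Set
$$Y=\frac\pi{\log3}=2.8596\ldots,\qquad\sigma(t)=\tfrac12\log\frac{t-\Omega_-}{\Omega_+-t},\qquad\sigma_c=\sigma(\Omega_c).$$
At the centre define, for $1\le j\le q$,
$$c_j=f_{\Omega_c}^j(0),\quad K_j=(f_{\Omega_c}^{j-1})'(c_1),\quad Q=\sum_{j=1}^q\frac1{K_j},\quad K=\xi'(0)K_q,\quad\Gamma=K^{3/2}Q .$$

**Lemma 2.** At every interior point $t$ of $J$,
$$\frac\pi{\log\lambda_r}+\frac\pi{|\log\lambda_a|}\ge Y\cosh(\sigma(t)-\sigma_c). \tag{4}$$
Moreover,
$$1/\delta_-+1/\delta_+\le4\sqrt3\,\Gamma. \tag{5}$$

*Proof.* For complex $\Omega$ near $\Omega_c$, let $x(\Omega)$ be the periodic point near $0$, so that $x'(\Omega_c)=K_qQ$. Since $f'=2\sin^2\pi x$, its multiplier is the square of a holomorphic function $z(\Omega)$, with
$$z(\Omega_c)=0,\qquad z'(\Omega_c)=\sqrt2\,\pi K_q^{3/2}Q=\sqrt3\,\Gamma .$$
Let $\omega$ be the local inverse of $z$. We show that $\omega$ extends to a holomorphic map from the unit disc to the doubly slit plane $\mathcal S=(\mathbb C\setminus\mathbb R)\cup\operatorname{int}J$.

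In the variable $w=e^{2\pi ix}$ the map is $e^{2\pi i\Omega}w\exp(-(w-1/w)/2)$. Start from $\Omega=\omega(z_0)$ with $z_0>0$ small, and apply the standard quasiconformal change of an attracting multiplier [11, Ch. 4]. For $\operatorname{Re}\Lambda<0$ this gives a conjugate holomorphic map whose cycle has multiplier $e^\Lambda$. The conjugacy fixes $0,1,\infty$ and depends holomorphically on $\Lambda$.

The new map has winding number one. It has finite order at $0$ and $\infty$, since quasiconformal maps are Hölder. So it is $we^{\Pi(w)}$, where $\Pi$ is a Laurent polynomial with poles at both $0$ and $\infty$. Its only critical point is a double one at $1$, which forces $1+w\Pi'=-(w-1)^2/2w$. Thus the map belongs to our family. Its parameter $\Omega(\Lambda)$ is determined by the critical value, and so is holomorphic in $\Lambda$.

By the identity theorem, $\Omega(\Lambda)=\omega(e^{\Lambda/2})$ on a left half-plane. Hence $\Omega(\Lambda)$ is $4\pi i$-periodic, and $\omega$ extends to the disc. If $\omega(z)$ is real, then so is the attracting cycle, since it attracts the critical point. By continuity the cycle has type $p/q$, so $\omega(z)\in\operatorname{int}J$. Thus $\omega$ maps into $\mathcal S$.

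On $(-1,1)$ the function $\omega$ is real and $\lambda_a(\omega(z))=z^2$. It equals $\Omega_c$ only at $0$, and it leaves every compact subset of $\operatorname{int}J$ as $z\to\pm1$. So it maps $(-1,1)$ onto $\operatorname{int}J$.

Hyperbolic distance in $\mathcal S$, with curvature $-1$, is measured along $J$ by $\sigma$. The Schwarz–Pick lemma at $z=0$ gives (5). Applied to the pair $0,z$, it gives
$$\cosh(\sigma-\sigma_c)\le\frac{1+\lambda_a}{1-\lambda_a}=\coth\frac\ell2,\qquad\ell=|\log\lambda_a| .$$
By Lemma 1, $\log\lambda_r\le\min(\ell,\log3)$. So (4) follows from
$$\ell\coth(\ell/2)\le2\log3\quad(\ell\le\log3),\qquad\frac{e^\ell-1}\ell\ge\frac2{\log3}\quad(\ell\ge\log3).$$
Both left sides are increasing in $\ell$, and both inequalities are equalities at $\ell=\log3$. ∎

**Lemma 3.** We have $\delta_\pm\le3/(2\Gamma)$. Consequently $\delta_+/\delta_-$ and $\delta_-/\delta_+$ are at most $6\sqrt3-1<9.4$.

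*Proof.* The second statement follows from the first and (5). By the symmetry $(x,\Omega)\mapsto(-x,-\Omega)$ it is enough to bound $\delta_+$.

Let $g_j$ and $g_j^-$ be the distances from $c_j$ to its right and left neighbours in the lifted critical orbit. Put $A=\xi(g_q)$, so that $g_1=A^3$. By (3b), $K_j(1/g_j+1/g_j^-)$ is nondecreasing in $j$, and hence at least $A^{-3}$. Dividing by $K_j$ and summing gives
$$\sum_j1/g_j\ge Q/(2A^3). \tag{6}$$

Take the parameter $\Omega_c+t$ with $0<t<\delta_+$. As $t$ increases, the attracting cycle moves to the right. It cannot reach a point of the orbit at the centre, because $f_{\Omega_c+t}^q(c_j)>c_j+p$. Its points are therefore $c_j+\varepsilon_j$ with $0<\varepsilon_j<g_j$, and
$$\varepsilon_1-t=\xi(\varepsilon_q)^3,\qquad f_{\Omega_c}(c_j+\varepsilon_j)=c_{j+1}+\varepsilon_{j+1}-t\quad(j<q).$$

Define
$$N_j(\varepsilon)=\frac{\varepsilon g_j}{K_j(g_j-\varepsilon)},\qquad\text{so that}\qquad N_j'=\frac1{K_j}\Big(1+\frac{K_jN_j}{g_j}\Big)^2 .$$
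By (3c), $N_{j+1}(\varepsilon_{j+1}-t)\ge N_j(\varepsilon_j)$. All these values are thus at least $N_*=N_1(\varepsilon_1-t)$. Adding the increments and using the Cauchy–Schwarz inequality,
$$N_q(\varepsilon_q)-N_*\ge t\sum_j\frac1{K_j}\Big(1+\frac{K_jN_*}{g_j}\Big)^2\ge tQ\Big(1+\frac{N_*}Q\sum_j\frac1{g_j}\Big)^2. \tag{7}$$

Put $\theta=\xi(\varepsilon_q)/A\in(0,1)$, $w=\theta^3$ and $s=A\theta\sqrt K$. Then $N_*=A^3w/(1-w)$, and (3c) applied to $\xi$ gives $N_q(\varepsilon_q)\le A\theta/(K(1-\theta))$. Substituting these and (6) into (7),
$$t\Gamma\le\big[(1+\theta+\theta^2)s-s^3\big]\frac{1-w}{(1-w/2)^2}\le\frac2{3\sqrt3}\,(2+w)^{3/2}\frac{1-w}{(1-w/2)^2}.$$
Here we maximized over $s$ and used $\theta+\theta^2\le1+\theta^3$. With $a=w/(2-w)\in(0,1)$, the square of the last expression is
$$\frac{32}{27}\cdot\frac{1+2a}{1+a}\,\big[(1+2a)(1-a)\big]^2\le\frac{32}{27}\cdot\frac32\cdot\frac{81}{64}=\frac94 .$$
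Letting $t\to\delta_+$ finishes the proof. ∎

## 4. The complex rotation number

For $k<1$ the maps $x+\Omega-(k/2\pi)\sin2\pi x$ are analytic diffeomorphisms. Their complex rotation number is a holomorphic self-map $\tau_k$ of the upper half-plane $\mathbb H$, with $\tau_k(\Omega)-\Omega$ bounded and $1$-periodic. Write
$$T_{p/q}(\tau)=\frac1{q^2(p/q-\tau)}.$$
This differs by a real constant from an element of $\mathrm{PSL}_2(\mathbb Z)$.

We use the following results of Buff and Goncharuk [9] (the Main Theorem and the lemma on the size of bubbles). The function $\tau_k$ extends continuously to $\mathbb R$. There it equals the rotation number if that is irrational or if the map has a parabolic cycle. If the rotation number is $p/q$ and all cycles are hyperbolic, then $\tau_k\in\mathbb H$ and
$$\operatorname{Im}T_{p/q}(\tau_k)\ge\sum_{\text{cycles}}\frac\pi{|\log\lambda|}, \tag{8}$$
where $\lambda$ is the multiplier of the cycle.

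Let $D_{p/q}$ be the closed disc $\{\operatorname{Im}T_{p/q}\ge Y\}\cup\{p/q\}$. It is tangent to $\mathbb R$ and has diameter $h/q^2$, where $h=1/Y<0.35$. For irrational $\alpha$ put $D_\alpha=\{\alpha\}$.

**Lemma 4.** There is a holomorphic $\tau:\mathbb H\to\mathbb H$, with $\tau(\Omega)-\Omega$ bounded and $1$-periodic, such that:

(a) the cluster values of $\tau$ at each real $t$ lie in $D_{\rho(t)}$;

(b) for each $p/q$, the function $\operatorname{Im}T_{p/q}\circ\tau$ is at least the Poisson integral of $Y\cosh(\sigma-\sigma_c)\mathbf 1_J$.

*Proof.* A repelling multiplier is at most $2^q$. So by (8), on the real axis $\tau_k$ lies within $\log2/(\pi q)$ of a rational rotation number $p/q$. The maximum principle then gives $|\tau_k-\Omega|\le1$ on $\mathbb H$. Let $\tau$ be a locally uniform limit along a sequence $k\to1$.

We claim that $\operatorname{dist}(\tau_k(t'),D_{\rho(t)})\to0$ as $k\to1$ and $t'\to t$ through real values. There are three cases.

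- The rotation number at $(t',k)$ is irrational or differs from $\rho(t)$. It tends to $\rho(t)$, and its denominator, if it has one, tends to infinity.
- It equals $p/q=\rho(t)$, and $t$ is an endpoint of $J$. All multipliers tend to one, so (8) gives $\tau_k\to p/q$.
- The point $t$ is interior to $J$. The two cycles of Lemma 1 persist, and (8) and (4) apply.

The set $D_{\rho(t)}$ is convex, so the Poisson formula for the uniformly bounded functions $\tau_k(\Omega)-\Omega+t$ gives (a). For (b), bound the positive harmonic function $\operatorname{Im}T_{p/q}\circ\tau_k$ below by the Poisson integral of (8) over a compact subinterval of $\operatorname{int}J$. Then let $k\to1$, use (4), and exhaust $J$. ∎

The discs $D_{p/q}$ are disjoint and locally finite in $\mathbb H$, so their complement $U$ in $\mathbb H$ is open and connected. By (a), $\tau:\tau^{-1}(U)\to U$ is proper. By Rouché's theorem near $i\infty$ it has degree one. It therefore has a holomorphic inverse $\Psi:U\to\mathbb H$, and
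$$P=\operatorname{Im}\Psi$$
is a positive, $1$-periodic harmonic function on $U$.

The modular group permutes the discs $D_{p/q}$ together with the half-plane $\operatorname{Im}\tau\ge Y$. Hence, for every $\gamma\in\mathrm{PSL}_2(\mathbb Z)$,
$$\{h<\operatorname{Im}\gamma\tau<Y\}\subset U. \tag{9}$$

## 5. Passing a tongue

The Ford discs are the disjoint open discs $\{\operatorname{Im}T_{p/q}>1\}$. Our main estimate is the following.

**Proposition 5.** If $0<y\le1$ and $\alpha+iy$ lies in no Ford disc, then $P(\alpha+iy)\ge cy^2$.

We first need an inequality for Cauchy transforms. Put $\kappa_0=\sqrt{9.4}$, and define
$$E(R)=\begin{cases}R^2/Y^2,&0\le R\le\kappa_0Y,\\ 2\kappa_0R/Y-\kappa_0^2,&R\ge\kappa_0Y,\end{cases}\qquad G(R)=R\Big(1+\frac{E(R)}4\Big).$$
The function $E$ is convex and increasing, and
$$G(R)\le R+R^3/32.7\quad(R\ge0),\qquad G(R)\le0.537R^2-1.35R\quad(R\ge8.8). \tag{10}$$

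**Lemma 6.** Let $\nu$ be a measure of finite mass $m$ on a tongue $J$, with $d\nu\ge(Y/\pi)\cosh(\sigma-\sigma_c)\,ds$. Let $T_0(\Omega)=\int d\nu(s)/(s-\Omega)$. Then $m\ge Y|J|/2$, and
$$mT_0'(t)\le G(|T_0(t)|)^2\qquad\text{for real }t\notin J .$$

*Proof.* By an affine change we may take $J=[0,1]$ and $t=-\delta<0$. The lower bound for $\nu$ is then
$$d\nu_0=\frac1\pi\Big(a\sqrt{\tfrac{1-s}s}+b\sqrt{\tfrac s{1-s}}\Big)ds,\qquad a=\frac Y{2\kappa},\quad b=\frac{Y\kappa}2,$$
where $1/\kappa_0\le\kappa\le\kappa_0$ by Lemma 3. Its mass is $(a+b)/2\ge Y/2$. With $r=\sqrt{1+1/\delta}$,
$$Z:=\int\frac{d\nu_0}{s+\delta}=(r-1)\Big(a+\frac br\Big),\qquad\delta(1+\delta)\int\frac{d\nu_0}{(s+\delta)^2}=\frac{ar+b/r}2 .$$
Put $R=T_0(t)\ge Z$, and consider the identity
$$1+\frac{\delta(1+\delta)}{(s+\delta)^2}=\frac{1+2\delta}{s+\delta}-\frac{s(1-s)}{(s+\delta)^2}.$$
Integrating it against $\nu_0$ shows that the last fraction has $\nu_0$-integral $\delta Z(r-1)^2/2$. Integrating against $\nu\ge\nu_0$ then gives
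$$2r\delta\sqrt{mT_0'}\le m+r^2\delta^2T_0'\le\delta\big[(r^2+1)R-Z(r-1)^2/2\big].$$
With $\beta=(r-1)^2/r$, this reads
$$\sqrt{mT_0'}\le R+\tfrac12\beta\,(R-Z/2).$$

We have $Z\ge Y\sqrt\beta$ by the arithmetic–geometric mean inequality. If $\beta\ge\kappa_0^2$, then $r>\kappa_0^2+1$, so $Z$ is smallest when $\kappa=\kappa_0$. In that case
$$Z\ge\frac Y{2\kappa_0}\Big(\beta+\kappa_0^2+1-\frac{\kappa_0^2+1}r\Big)\ge\frac Y{2\kappa_0}(\beta+\kappa_0^2).$$
In all cases, therefore, $\beta\le E(Z)\le E(R)Z/R$. Since $Z(R-Z/2)\le R^2/2$, the lemma follows. ∎

*Proof of Proposition 5.* By periodicity, $P(\alpha+i)\ge c$. We descend the vertical line above $\alpha$. We show that $P/y^2$ does not decrease outside the Ford discs, and that it is at least as large on leaving a disc as on entering it. Only finitely many discs are crossed above a given height, so this suffices.

Write $L=Y-h$ for the width of the strip (9). Then $1.251<\pi/L<1.252$.

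**Outside the Ford discs.** At such a point, $\eta=\operatorname{Im}\gamma\tau\in[\sqrt3/2,1]$ for some modular $\gamma$. Harnack's inequality in the strip (9) gives
$$|d\log P|\le\frac{\pi\eta/L}{\sin(\pi(\eta-h)/L)}\,\frac{|d\tau|}{\operatorname{Im}\tau}\le2\,\frac{|d\tau|}{\operatorname{Im}\tau}.$$
By concavity of the sine, the last inequality need only be checked at $\eta=\sqrt3/2$ and $\eta=1$. There the sine exceeds $0.60$ and $0.72$ respectively. This is the required monotonicity.

**Short crossings.** Suppose the line crosses the Ford disc of $p/q$. In the coordinate $T_{p/q}$ the line is a semicircle starting at $0$. It enters the disc at $\pm1/x+i$ and leaves at $\pm x+i$, for some $x>1$. The height $y$ falls by the factor $x^2$. Writing $P_1$ and $P_2$ for the values of $P$ at entry and exit, we must prove
$$P_1/P_2\le x^4. \tag{11}$$

Harnack's inequality gives $P_1/P_2\le e^d$, where $d$ is the hyperbolic distance between the two points in the strip. With $D=x-1/x$,
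$$\sinh\frac d2=\frac{\sinh(\pi D/2L)}{\sin(\pi(1-h)/L)}\le\frac{\sinh(0.626D)}{0.726}.$$
So (11) holds if the right side is at most $\sinh(2\log x)=D\sqrt{1+D^2/4}$.

After dividing by $D$ and squaring, this compares a convex function of $D^2$ with a linear one. It holds as $D\to0$. It also holds at $x=4.5$, where the two sides are below $10$ and above $10.1$. This proves (11) for $x\le4.5$.

**Long crossings.** Let $x>4.5$. The function $T=T_{p/q}\circ\tau$ maps $\mathbb H$ to itself and is $O(1/|\Omega|)$ at infinity. Hence $T(\Omega)=\int d\nu(s)/(s-\Omega)$ for a finite positive measure $\nu$. Write $T=T_0+g$, where $T_0$ is the contribution of $J$, and let $m=\nu(J)$.

By Lemma 4(b), Lemma 6 applies to $T_0$. By Lemma 4(a), the cluster values of $T$ off $J$ lie in discs of diameter at most $h$ tangent to $\mathbb R$. The point of tangency is positive to the left of $J$ and negative to the right. In particular,
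$$0\le\operatorname{Im}g\le h .$$

Let $\Omega_1,\Omega_2$ be the images under $\Psi$ of the entry and exit points. At both, $\operatorname{Im}T_0\in[0.65,1]$. Since $|T_0|\le m/\operatorname{Im}\Omega$, we get $P_1\le m/0.65$. It therefore suffices to show
$$\mu:=m/P_2\le0.65\,x^4. \tag{12}$$
Write $T_0(\Omega_2)=R+i\eta$. We bound $R$ in terms of $\mu$, and then $\mu$ in terms of $R$.

*The other tongues shift $R$ only logarithmically.* We use a subordination argument of Stein–Weiss type [12]. We may assume $g\not\equiv0$. Let $t_0=\Omega_--9m$. On $(-\infty,t_0)$ we have $T_0<1/9$, so the cluster values of $\operatorname{Re}g$ there exceed $-h/2-1/9$.

The function $W=-e^{-\pi g/h}$ maps $\mathbb H$ into $\mathbb H$. Its cluster values on that half-line have modulus less than $B=\exp(\pi(h/2+1/9)/h)$. The angle subtended by $[-B,B]$ at $W(\Omega)$ is a bounded positive harmonic function of $\Omega$, and its lower limits on the half-line are at least $\pi/2$. Hence it is at least $\frac12\arg(\Omega-t_0)$. When $|W|\ge B$, it is also at most $2B/|W|$. In all cases,
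$$|W(\Omega_2)|\le\frac{4B}{\arg(\Omega_2-t_0)}\le\frac{4B\,|\Omega_2-t_0|}{P_2}\le45B\mu .$$
The last step uses $\operatorname{dist}(\Omega_2,J)\le m/0.65$ and $|J|\le0.7m$, which give $|\Omega_2-t_0|\le11.25m$.

This bounds $\operatorname{Re}g(\Omega_2)$ from below. The same argument to the right of $J$ bounds it from above. Thus
$$|R|\le x+\frac h2+\frac19+\frac h\pi\log(45\mu). \tag{13}$$

*The value of $R$ bounds $\mu$.* Regard $T_0$ as a function on $\hat{\mathbb C}\setminus J$. At interior points of $J$, $\liminf|\operatorname{Im}T_0|\ge Y$. At the endpoints $|T_0|\to\infty$, because of the inverse square-root singularity of the lower bound for $\nu$. Indeed, on approach from over $J$ the imaginary part diverges, and on approach from the other side the integrand lies in one quadrant.

So $T_0$ is proper over the strip $|\operatorname{Im}T|<Y$. It takes each real value exactly once, and simply. Hence it has a meromorphic inverse $\Theta$ on this strip, whose only pole is $-m/T$. In particular, $\Omega_2=\Theta(R+i\eta)$.

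The function $\operatorname{Im}\Theta$ is positive and harmonic for $0<\operatorname{Im}T<Y$, and vanishes on $\mathbb R\setminus\{0\}$. Put $u=R\log3$ and $b=\eta\log3$. By the Poisson representation in a strip, $\operatorname{Im}\Theta$ is the sum of the pole term
$$\frac{m\log3}2\,\frac{\sin b}{\cosh u-\cos b}$$
and a positive superposition of the functions $\sin b/(\cosh(u-s)+\cos b)$ and $e^{\pm u}\sin b$.

Suppose $R\ne0$; the case $R=0$ follows by continuity. Differentiating at $\eta=0$ splits $\Theta'(R)$ correspondingly as $A_0+A_1$, where $A_0=m\log^23/(2(\cosh u-1))$. With $\epsilon=2(1-\cos b)/(m\log^23)$, we obtain
$$P_2\ge\frac{\sin b}{\log3}\Big(\frac{A_0}{1+\epsilon A_0}+A_1\Big)\ge\frac{\sin b}{\log3}\cdot\frac{\Theta'(R)}{1+\epsilon\Theta'(R)} .$$
Lemma 6 gives $m/\Theta'(R)\le G(|R|)^2$. Since $0.65\le\eta\le1$,
$$\mu\le\frac{\log3}{\sin b}\,G(|R|)^2+\frac{2\tan(b/2)}{\log3}\le1.68\,G(|R|)^2+1.2 . \tag{14}$$

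*Combining the two bounds.* Suppose that (12) fails, and write $\mu=0.65z^4$ with $z>x>4.5$. Then (13) gives
$$|R|\le z+0.67+0.446\log z .$$

If $z\le9$, the tangent to $\log z$ at $4.5$ gives $|R|\le R_1=1.1z+0.9$. The function $(R_1+R_1^3/32.7)/z^2$ is convex in $z$. It is below $0.592$ at $z=4.5$ and below $0.61$ at $z=9$.

If $z\ge9$, the tangent at $9$ gives $|R|\le R_2=1.05z+1.21$. Expanding shows that $0.537R_2^2-1.35R_2\le0.6z^2$.

In both cases (10) gives $G(|R|)\le0.61z^2$. Then (14) yields $0.65z^4\le0.626z^4+1.2$, which is false for $z>4.5$. This proves (12), hence (11), and the proposition. ∎

## 6. The exponent of the staircase

*Proof of Theorem 1(ii).* Let $p/q<p'/q'$ be Farey neighbours, and let $I$ be the open interval between their tongues. Define $\gamma\in\mathrm{PSL}_2(\mathbb Z)$ by
$$\gamma^{-1}(w)=\frac{p(1-w)+p'w}{q(1-w)+q'w}.$$
Let $V(w)$ be the harmonic measure of $[1/3,2/3]$ in $\mathbb H$, so that $V>1/2$ exactly on the half-disc $|w-1/2|<1/6$.

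For real $t\notin I$, the set $\gamma D_{\rho(t)}$ is one of three things: a real point outside $(0,1)$, a disc of diameter at most $h$ tangent at such a point, or the half-plane $\operatorname{Im}w\ge Y$. Each is at positive distance from the half-disc. By Lemma 4(a) and the maximum principle,
$$V(\gamma\tau(\Omega))\le\frac12+\frac{|I|}{2\pi\operatorname{Im}\Omega}.$$

The point $w_*=(5+i)/13$ lies in the half-disc. It is the point of contact of the Ford discs at $1/3$ and $1/2$, so it lies in the modular orbit of $i$. Hence Proposition 5 applies to $\gamma^{-1}w_*$, whose imaginary part is at least $c\max(q,q')^{-2}$. Taking $\Omega=\Psi(\gamma^{-1}w_*)$ gives
$$|I|\ge cP(\gamma^{-1}w_*)\ge c\max(q,q')^{-4}.\qquad∎$$

To pass to arbitrary intervals we use the uniform harmonic scaling law of Graczyk and Świątek [7, Proposition 4 of the arXiv version]. Let $p/q$ and $p'/q'$ be Farey neighbours with $q<q'\le2q$, and put
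$$u_n=\frac{(n+1)p+p'}{(n+1)q+q'},\qquad n\ge1 .$$
The law states that the centres of the tongues satisfy
$$|\Omega_c(u_n)-\Omega_c(u_{n+1})|\ge\frac c{n^3+1}\,|\Omega_c(p/q)-\Omega_c(p'/q')|,$$
with $c$ independent of $n$ and of the fractions. By Theorem 1(ii), the right side is at least $c\,q^{-4}n^{-3}$.

Such a neighbour $p'/q'$ exists on each side of $p/q$. The numbers $|T_{p/q}(u_n)|=n+1+q'/q$ form a progression of step one, starting in $(3,4]$.

*Proof of Theorem 1(i).* Let $\Omega<\Omega'$, and suppose $\Delta=\rho(\Omega')-\rho(\Omega)\in(0,1]$. Put $M=\lceil8\Delta^{-1/2}\rceil$. If the open interval $(\rho(\Omega),\rho(\Omega'))$ contains two fractions of denominator at most $M$, it contains two consecutive ones. These are Farey neighbours, and (ii) gives $\Omega'-\Omega\ge c\Delta^2$.

Otherwise, a subinterval of length $\Delta/2$ lies between two consecutive such fractions. Let $p/q$ be the one with the smaller denominator. The other denominator exceeds $M/2$, so the two fractions are at most $2/(qM)$ apart. In particular, $q\le4/(\Delta M)$.

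Take the half of the subinterval farther from $p/q$. Its distances from $p/q$ fill an interval $(d_1,d_2)$ with
$$d_2-d_1=\Delta/4\le d_1,\qquad d_2\le2/(qM).$$
On it $|T_{p/q}|$ ranges over $(R_2,R_1)$, where $R_i=1/(q^2d_i)$. We have
$$R_2\ge\Delta M^2/8\ge8,\qquad R_1-R_2\ge\Delta M^2/16\ge4 .$$
This half therefore contains at least $(R_1-R_2)/2$ pairs $u_n,u_{n+1}$, all with $n\le R_1$. The intervals between the corresponding centres have disjoint interiors and lie in $(\Omega,\Omega')$. Since $d_2\le2d_1$,
$$\Omega'-\Omega\ge c\,\frac{R_1-R_2}{q^4R_1^3}=c\,\frac{\Delta\,d_1^2}{4d_2}\ge\frac c{32}\,\Delta^2 .\qquad∎$$

## 7. Conclusion

No point of the critical sine staircase has a stronger singularity than the square root at the edge of a tongue. The geometric phase of the rotated map therefore grows at most like $\sqrt N$, and formula (2) shows that its leading coefficient can depend on the speed profile of the cycle. The proof uses the cubic critical point and the global structure of the sine family. We have not treated other critical orders or the supercritical regime.
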